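\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{subsection}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\pD}{{}^pD^{\le0}}

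\begin{document}
\addtocounter{section}{-1}
\title{Affineness of acyclic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R10; Secondary 14F42, 14E30, 14R20}

\begin{abstract}
We show that a smooth $\Q$-acyclic complex threefold of negative logarithmic Kodaira dimension is affine. It follows that, in characteristic zero, every smooth $\A^1$-contractible threefold is affine and carries only trivial vector bundles. Thus four is the smallest dimension of a non-affine smooth $\A^1$-contractible variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth complex variety of dimension $n$. If $X$ is affine, then it has no cohomology in degrees greater than $n$. It is natural to look for a converse under the strongest hypothesis of this kind, namely that $X$ has the cohomology of a point. For curves this is elementary. For surfaces it is a theorem of Fujita \cite{Fujita}, on which the theory of homology planes rests: a smooth $\Q$-acyclic surface is affine.

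From dimension four on there is no such converse. Winkelmann \cite{Winkelmann} found a quotient of $\C^5$ by the additive group which is quasi-affine but not affine. Asok and Doran \cite{AD1} constructed infinitely many smooth non-affine varieties in each dimension $\ge4$ which are contractible in the $\A^1$-homotopy theory of Morel and Voevodsky \cite{MV}, and they showed in \cite{AD2} that such varieties can carry non-trivial vector bundles. At the other end, Dubouloz, Madhavan Vijayalakshmi and {\O}stv{\ae}r \cite{DMO} have recently proved that smooth $\A^1$-contractible surfaces are affine over any field. Dimension three is the case singled out in \cite{AD1} as undecided. Exotic \emph{affine} $\A^1$-contractible threefolds have since been found \cite{DF}, but it was not known whether a non-affine one exists; see \cite{AO} for a survey of the subject.

We show here that none exists in characteristic zero (Theorem~\ref{thm:A1}). This follows from a three-dimensional form of Fujita's theorem: \emph{a smooth $\Q$-acyclic complex threefold $X$ with logarithmic Kodaira dimension $\kb(X)=-\infty$ is affine} (Theorem~\ref{thm:main}). With no hypothesis on $\kb(X)$, we show that a smooth $\Q$-acyclic threefold is affine as soon as its ring of regular functions is finitely generated (Corollary~\ref{cor:fg}).

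The last statement is proved, like Fujita's theorem, with the Hodge index theorem. The difficulty in dimension three is that the ring of functions of a quasi-affine variety need not be finitely generated, so that one has to produce functions. We do this locally over the target of a suitable morphism $X\to Y$. Take a tubular neighborhood of a compactified fibre and remove the boundary divisor. Artin's vanishing theorem shows that the resulting punctured neighborhood has no cohomology above degree two. An Euler characteristic count then forces a linear relation between the boundary components and some small surfaces transverse to the fibre. This relation is the divisor of a function with a pole along the entire boundary. The minimal model program, followed by a sequence of affine modifications, supplies a morphism to which the argument applies.

The closest earlier results concern actions of the additive group. Bhatwadekar and Daigle \cite{BD} and Kaliman \cite{Kaliman} prove finite generation for certain three-dimensional rings of invariants which are generically polynomial rings over a curve. Our Lemma~\ref{lem:surj} is a quasi-affine version of the surjectivity theorems of Bonnet \cite{Bonnet} and Kaliman--Saveliev \cite{KS}. Unlike a surface, a threefold with $\kb=-\infty$ need not contain a cylinder \cite{DK}, and \S\ref{sec:mod} is needed for this reason; the procedure there is modelled on Tate's algorithm \cite{Tate}. Proposition~\ref{prop:local} is a counterpart of the theorem of Andreotti and Narasimhan on Runge pairs \cite{AN}.

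We have not been able to decide whether a smooth $\Q$-acyclic threefold with $\kb\ge0$ must be affine, and we say nothing about positive characteristic.

\section{Acyclic threefolds and other preliminaries}
\subsection{Conventions}
A variety is an integral separated scheme of finite type. Until \S\ref{sec:A1} the base field is $\C$, and $H^*$ is singular cohomology, with coefficients in $\Q$ unless others are indicated. We abbreviate ``simple normal crossing'' to snc. A smooth scheme has $\kb=-\infty$ if it has no non-zero logarithmic pluricanonical form \cite{Iitaka}. This holds whenever it holds for a dense open subset.

In \S\S1--6, \emph{the letter $X$ denotes a smooth threefold with $H^i(X)=0$ for all $i>0$.}

\subsection{Compactifications}
\begin{lem}\label{lem:basic}
(1) We have $\sO(X)^\times=\C^\times$, and every divisor on $X$ has a principal multiple. The variety $X$ is quasi-affine; in particular it contains no complete curve.

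(2) Let $\bar X$ be a smooth projective compactification with snc boundary $\bar D=\bigcup\bar D_i$. Then $H^1(\bar X)=0$, the $\bar D_i$ form a basis of $H^2(\bar X)$, the divisor $\bar D$ is connected, and $H^2(\bar X)\to H^2(\bar D)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\bar X$ be any smooth complete compactification with snc boundary. The Gysin sequence shows that $H^1(\bar X)=0$ and that the $\bar D_i$ form a basis of $H^2(\bar X)$. Hence they form a basis of $\Pic(\bar X)\otimes\Q$, which gives the statements on units and divisors. The complement of a non-empty affine open subset of $X$ is a divisor. So $X$ is covered by affine open sets of the form $\{f\neq0\}$ with $f\in\sO(X)$, and is quasi-affine. Finally $H^i_c(X)=0$ for $i<6$ by Poincar\'e duality, so $H^i(\bar X)=H^i(\bar D)$ for $i\le4$.
\end{proof}

Let $\phi:X\to Y$ be a morphism to an affine variety. A \emph{relative compactification} of $\phi$ is a projective morphism $\pi:V\to Y$ extending $\phi$, where $V$ is a smooth variety containing $X$ as the complement of an snc divisor $D=\bigcup D_i$. One exists by resolution of singularities. We call $D_i$ \emph{large} if $\dim\pi(D_i)=2$.

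\subsection{Artin vanishing}
A constructible complex $K$ lies in $\pD$ if $\dim\operatorname{supp}\mathcal H^i(K)\le-i$ for all $i$. We use Artin's theorem in the form of \cite[\S4.1]{BBD}: if $\psi$ is an affine morphism, then $R\psi_*$ preserves $\pD$. In particular $H^i(Y,K)=0$ for $i>0$ if $Y$ is affine and $K\in\pD$.

\subsection{Mori fibre spaces}\label{sec:mmp}
Our terminology for singularities of pairs is that of \cite{KM}. A \emph{Mori model} of $X$ consists of the following data.
\begin{enumerate}
\item A compactification $(\bar X,\bar D)$ as in Lemma~\ref{lem:basic}(2).
\item A birational map from $\bar X$ to a $\Q$-factorial projective variety $W$, whose inverse contracts no divisor, such that $(W,\Delta)$ is dlt, where $\Delta$ is the push-forward of $\bar D$.
\item A contraction $\rho:W\to B$ of relative Picard number one, with $\dim B<3$, such that $-(K_W+\Delta)$ is $\rho$-ample.
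\end{enumerate}
The log minimal model program and log abundance in dimension $\le3$ \cite{Flips,KMM} give the following. If $\kb(X)=-\infty$, then $X$ has a Mori model. If $f\in\sO(X)$ is non-constant and its general fibre has $\kb=-\infty$, then $X$ has a Mori model with $\dim B\ge1$; for this one runs the program over $\P^1$.

For a dlt pair $(W,\Delta)$ with $\Delta$ reduced, the log canonical centres are the irreducible components of the intersections of components of $\Delta$. They are normal and of the expected codimension, the pair is snc at their generic points, and an intersection of log canonical centres is a union of such \cite[Chapter 4]{Kollar}. We also use three facts on rational singularities. Klt singularities are rational; the image of a rational singularity under a finite surjection onto a normal germ is rational; and a germ containing a Cartier divisor with rational singularities has rational singularities \cite[5.22, 5.13, 5.42]{KM}.

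\section{Connectedness of the boundary}
We first see how far Fujita's argument reaches in dimension three.

\subsection{Large components}
\begin{thm}\label{thm:conn}
Let $\phi:X\to Y$ be a morphism to an affine variety, with image of dimension at least two, and let $\pi:V\to Y$ be a relative compactification. For each $c\in Y$, every connected component of $D\cap\pi^{-1}(c)$ meets a large component of $D$.
\end{thm}

\begin{proof}
Let $D\to D'\to Y$ be the Stein factorization. It suffices to show that each irreducible component $\Gamma$ of $D'$ has dimension two. Extend $\pi$ to a morphism $\bar X\to\bar Y$ of projective varieties, with $(\bar X,\bar D)$ as in Lemma~\ref{lem:basic}(2). The preimage of $Y$ is $V$.

If $\Gamma$ is a point, its preimage is open and closed in $\bar D$. This is impossible, because $\bar D$ is connected and has points over $\bar Y\setminus Y$.

Suppose that $\Gamma$ is a curve. Choose $g\in\sO(Y)$ non-constant on $\Gamma$. We may assume that $g$ extends to a morphism $\bar Y\to\P^1$; let $F$ be a general fibre of $\bar X\to\P^1$. Let $I$ be the set of indices $i$ such that $\bar D_i\cap V$ maps onto $\Gamma$. If $i\in I$ and $j\notin I$, then $\bar D_i\cap\bar D_j$ has finite image in $\bar Y$, so it is disjoint from $F$. There is therefore a Cartier divisor on $\bar D$ whose restriction to $\bar D_i$ is $F|_{\bar D_i}$ for $i\in I$, and zero for $i\notin I$. By Lemma~\ref{lem:basic}, its class is the restriction of some $\Lambda\in H^2(\bar X)$.

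The classes $\Lambda$ and $F$ are linearly independent. Indeed, they have the same non-zero restriction to $\bar D_i$ for $i\in I$. On the other hand, the general fibre of $g$ on $\pi(V)$ is affine of positive dimension, so $F$ has points over $\bar Y\setminus Y$. These points lie on components $\bar D_j$ with $j\notin I$, and on such a component $\Lambda$ vanishes while $F$ does not.

As $F^2=0$, we have
\[
\Lambda^2\cdot\bar D_i=\Lambda\cdot F\cdot\bar D_i=F^2\cdot\bar D_i=0
\]
for every $i$. An ample class $A$ is a linear combination of the $\bar D_i$. Thus $\Lambda$ and $F$ span a totally isotropic plane for the form $(\alpha,\beta)\mapsto\alpha\cdot\beta\cdot A$ on the N\'eron--Severi space. This contradicts the Hodge index theorem.
\end{proof}

\begin{cor}\label{cor:fg}
(1) If $X$ is an open subset of an affine variety $Z$, then $Z\setminus X$ is empty or of pure codimension one.

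(2) If $\sO(X)$ is finitely generated, then $X$ is affine.
\end{cor}

\begin{proof}
Apply the theorem to the inclusion of $X$ in $Z$: each point of $Z\setminus X=\pi(D)$ lies on the image of a large component. For (2), take $Z=\Spec\sO(X)$, in which $X$ has complement of codimension at least two.
\end{proof}

\section{Punctured neighborhoods of fibres}
This section contains our criterion for affineness. Throughout, $\phi:X\to Y$ is a morphism to an affine variety and $\pi:V\to Y$ is a relative compactification.

\subsection{The neighborhoods and their cohomology}
Fix $c\in Y$. Embed $Y$ in some $\C^n$, let $U$ be the intersection of $Y$ with a small open ball centred at $c$, and put
\[
V_U=\pi^{-1}(U),\qquad N=\phi^{-1}(U)=V_U\setminus D .
\]
If the ball is small enough, then $U$ is contractible and Stein, $V_U$ has the cohomology of $\pi^{-1}(c)$, and $H^*(N)$ is the stalk of $R\phi_*\Q$ at $c$. Moreover the connected components of $D_i\cap V_U$ correspond to those of $D_i\cap\pi^{-1}(c)$. We call them the \emph{local components} of $D$, and we call them large if $D_i$ is large.

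\begin{prop}\label{prop:local}
We have $H^i(N)=0$ for $i\ge3$, and $\chi(N)=\chi(\phi^{-1}(c))$.
\end{prop}

\begin{proof}
Choose a normal affine variety $Z$ and an open immersion $j:X\to Z$ such that $\phi$ extends to $\psi:Z\to Y$. We first show that $K=Rj_*\Q[3]$ lies in $\pD$.

At a general point of a divisor in $Z\setminus X$, the sheaves $R^kj_*\Q$ vanish for $k\ge2$. At a general point of a curve in $Z\setminus X$, a general transversal slice is a normal surface germ, and by Corollary~\ref{cor:fg}(1) it meets $Z\setminus X$ in a non-empty curve. The stalk of $Rj_*\Q$ there is the cohomology of the complement of a non-empty link in a connected closed $3$-manifold, and so vanishes in degrees $\ge3$. Hence $K$ lies in $\pD$ away from a finite set. The perverse truncation $K'={}^p\tau_{>0}K$ thus has finite support, and its cohomology sheaves are in positive degrees. By Artin vanishing, $H^{b+3}(X)=H^b(Z,K)$ surjects onto $H^b(Z,K')$ for $b>0$. So $K'=0$.

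As $\psi$ is affine, $L=R\phi_*\Q[3]=R\psi_*K$ lies in $\pD$. This gives $H^i(N)=0$ for $i>3$. Let $u$ be the inclusion of $Y\setminus\{c\}$ in $Y$. Then $u_!u^*L\in\pD$, and the exact sequence
\[
H^0(Y,L)\to\mathcal H^0(L)_c\to H^1(Y,u_!u^*L)=0
\]
shows that $H^3(N)$ is a quotient of $H^3(X)=0$.

Finally, let $j':X\to V$ be the inclusion, so that $H^*(N)=H^*(\pi^{-1}(c),Rj'_*\Q)$. At a point of $D$, the stalk of $Rj'_*\Q$ is the cohomology of a torus of positive dimension, which has Euler characteristic zero. The formula for $\chi(N)$ follows by additivity.
\end{proof}

\subsection{A criterion for affineness}
\begin{thm}\label{thm:crit}
Let $Y$ be a normal affine variety with rational singularities, and let $\phi:X\to Y$ be a morphism whose fibres have dimension at most one. Assume one of the following.
\begin{itemize}
\item[(a)] The map $\phi$ is birational, and the union of those prime divisors of $Y$ which are not dominated by a divisor of $X$ is normal.
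\item[(b)] $Y$ is a surface, $\phi$ is surjective, and its general fibre is $\A^1$.
\end{itemize}
Then $X$ is affine.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:crit}}
We begin by recording two consequences of the hypotheses.

First, $\pi_*\sO_V=\sO_Y$ and $R^1\pi_*\sO_V=0$. In case (a) this is the definition of rational singularities. In case (b), $V$ is birational over $Y$ to $\tilde Y\times\P^1$, where $\tilde Y$ is a resolution of $Y$, and the sheaves $R^i\pi_*\sO_V$ do not depend on the smooth model.

Second, for each $c$ there is at most one large local component. In case (a), the large components of $D$ map birationally onto disjoint normal divisors of $Y$. In case (b) there is a single large component, and it maps birationally onto $Y$. In both cases the fibres of these maps are connected, by Zariski's main theorem.

It is enough to show that $\phi$ is affine over a neighborhood of each $c\in Y$. If $D$ does not meet $\pi^{-1}(c)$, then $\phi$ is proper and quasi-affine, hence finite, over such a neighborhood. So we assume that $D$ meets $\pi^{-1}(c)$. Since $\pi^{-1}(c)$ is connected, $\phi^{-1}(c)$ then has no isolated points. Its irreducible components $L_1,\dots,L_r$, where $r\ge0$, are non-complete curves, and therefore
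\begin{equation}\label{eqn:chi}
\chi(\phi^{-1}(c))\le r .
\end{equation}

Choose a general point of $L_j$, and a smooth analytic surface germ $T_j\subset X$ meeting $L_j$ transversally at this point. The germ $T_j$ is finite over $Y$. After shrinking $U$, we may therefore regard $T_j$ as a closed divisor in $V_U$, disjoint from $D$. If $\bar L_k$ is the closure of $L_k$ in $V$, then $T_j\cdot\bar L_k=\delta_{jk}$.

\begin{lem}\label{lem:rel}
There is a meromorphic function $\Phi$ on $V_U$ with
\[
\dv\Phi=\sum_jm_jT_j-P\neq0,
\]
where $P$ is an integral combination of local components of $D$.
\end{lem}

\begin{proof}
As $U$ is Stein, $H^1(V_U,\sO)=0$. As $U$ is contractible and $\pi_*\sO_V=\sO_Y$, every unit on $V_U$ has a logarithm. The exponential sequence now shows that $H^1(V_U,\Z)=0$ and that $\Pic(V_U)$ injects into $H^2(V_U,\Z)$.

Let $\sD$ be the $\Q$-vector space with the local components as basis. We have the Gysin sequence
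\[
0\to H^1(N)\to\sD\to H^2(V_U)\to H^2(N).
\]
Consider the map $\sD\oplus\Q^r\to H^2(V_U)$ sending $(P,m)$ to the class of $\sum m_jT_j-P$. Its rank is at most
\[
\dim\sD-b_1(N)+b_2(N)=\dim\sD+\chi(\phi^{-1}(c))-1 ;
\]
the equality holds by Proposition~\ref{prop:local}, since $N$ is connected. By \eqref{eqn:chi} the rank is less than $\dim\sD+r$, so the kernel is non-zero. A suitable multiple of a non-zero element of the kernel is an integral divisor with trivial class in $H^2(V_U,\Z)$, hence a principal divisor.
\end{proof}

The next lemma is a variant of the negativity lemma \cite[3.39]{KM}.

\begin{lem}\label{lem:neg}
Let $P$ be a combination of local components such that $P\cdot C=0$ for every compact curve $C\subset D\cap V_U$. If no large local component has negative coefficient in $P$, then $P$ is effective.
\end{lem}

\begin{proof}
Write $P=P^+-P^-$, with $P^\pm$ effective and without common component, and suppose that $P^-\neq0$. The components of $P^-$ map to curves or points of $Y$. We choose a smooth surface $S\subset V$ for which $\Gamma=P^-|_S$ is a non-zero compact divisor with $\Gamma^2<0$.

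If all components of $P^-$ map to points, let $S$ be a general hyperplane section of $V$. Then $\pi|_S$ is generically finite and contracts $\Gamma$, so $\Gamma^2<0$.

Otherwise, let $S$ be the preimage of a general hyperplane section of $Y$ passing through one of the image curves inside $U$. Again $\pi$ contracts $\Gamma$. In case (a), $\pi|_S$ is birational onto its image, so $\Gamma^2<0$. In case (b), $S$ is fibred over a curve with connected fibres. As $\phi$ is surjective, the support of $\Gamma$ contains no entire fibre, and $\Gamma^2<0$ by Zariski's lemma.

Since $S$ is general, $P^+|_S$ has no component in common with $\Gamma$. Thus $0=P\cdot\Gamma=P^+\cdot\Gamma-\Gamma^2>0$, a contradiction.
\end{proof}

Take $\Phi$ as in Lemma~\ref{lem:rel}. Since the $T_j$ are disjoint from $D$, we have $P\cdot C=0$ for all compact curves $C\subset D\cap V_U$. Also $m_j=P\cdot\bar L_j$, so $P\neq0$. If no large local component occurred in $P$, then Lemma~\ref{lem:neg}, applied to $P$ and $-P$, would give $P=0$. So the unique large local component does occur. Replacing $\Phi$ by $1/\Phi$ if necessary, we may assume that its coefficient is positive. Then $P$ is effective by Lemma~\ref{lem:neg}, and hence $m_j\ge0$ for all $j$.

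The zeros and poles of $\Phi$ are now disjoint, so $\Phi$ is a holomorphic map $V_U\to\P^1$, and $1/\Phi$ is a holomorphic function near $D\cap V_U$. For each $c'\in U$, this function is constant on each connected component of the compact set $D\cap\pi^{-1}(c')$. By Theorem~\ref{thm:conn}, each such component meets the large local component, on which $1/\Phi$ vanishes. We conclude that
\[
\Phi^{-1}(\infty)=D\cap V_U
\]
as sets.

To finish, let $\hat Y=\Spec\hat\sO_{Y,c}$. By GAGA and Grothendieck's existence theorem, the formal completion of $\Phi$ along $\pi^{-1}(c)$ comes from a morphism $V\times_Y\hat Y\to\P^1$, for which the preimage of $\infty$ has support $D\times_Y\hat Y$. Thus $X\times_Y\hat Y$ is proper over $\A^1\times\hat Y$. It is also quasi-affine, so it is finite over $\A^1\times\hat Y$, and hence affine. By faithfully flat descent and spreading out, $\phi$ is affine over a neighborhood of $c$. \qed

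\section{Threefolds containing a cylinder}
Here we apply case (b) of the criterion.

\subsection{The quotient surface}
\begin{thm}\label{thm:cyl}
If $X$ contains an open subset isomorphic to $S_0\times\A^1$ for some surface $S_0$, then $X$ is affine.
\end{thm}

Shrinking $S_0$, we may assume that it is affine. The complement of $S_0\times\A^1$ is then a union of prime divisors $E_1,\dots,E_n$. By Lemma~\ref{lem:basic}, there are $f_i\in\sO(X)$ with $\dv f_i=n_iE_i$, $n_i>0$. Each $f_i$ is a unit on $S_0\times\A^1$, so it belongs to the normal ring
\[
A=\sO(X)\cap\C(S_0),
\]
and $\sO(S_0)=A[1/f_1\cdots f_n]$.

The ring $A$ is finitely generated. To see this, choose a smooth surjection $X'\to X$ with $X'$ an affine variety, for instance a Jouanolou torsor. Then $A=\sO(X')\cap\C(S_0)$. Zariski's theorem \cite{Zariski} says that the intersection of a finitely generated normal domain with a subfield of transcendence degree at most two of its fraction field is finitely generated.

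Let $S=\Spec A$ and let $\phi:X\to S$ be the natural map. Over $S_0$ it is the projection from $S_0\times\A^1$. If $a\in A$ vanishes on $E_i$, then $a^{n_i}/f_i\in A$. Thus the prime ideal $\{a\in A: a|_{E_i}=0\}$ is the radical of $f_iA$. It follows that $C_i=\{f_i=0\}\subset S$ is an irreducible curve, dominated by $E_i=\phi^{-1}(C_i)$, and that $S\setminus S_0=\bigcup C_i$. In particular, all non-empty fibres of $\phi$ have pure dimension one, and $\Sigma=S\setminus\phi(X)$ is finite.

\subsection{Proof of Theorem~\ref{thm:cyl}}
\begin{lem}\label{lem:surj}
The map $\phi$ is surjective, and $S$ has rational singularities.
\end{lem}

\begin{proof}
Let $s\in\phi(X)$. A smooth surface germ $T$, transversal to $\phi^{-1}(s)$ at a general point, is finite and surjective over the germ of $S$ at $s$. So $S$ has a rational singularity at $s$, and it remains to show that $\Sigma$ is empty.

Consider the Leray spectral sequence
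\[
H^p_c(S,R^q\phi_!\Q)\Longrightarrow H^{p+q}_c(X).
\]
We have $R^q\phi_!\Q=0$ for $q\neq1,2$, and $R^1\phi_!\Q$ is supported on $\bigcup C_i$. So the term $(p,q)=(1,2)$ survives. Since $H^3_c(X)=0$, we get $H^1_c(S,R^2\phi_!\Q)=0$.

The sheaf $R^2\phi_!\Q$ is constant of rank one on $S_0$. As $S$ is normal, the direct image of $\Q_{S_0}$ on $S$ is $\Q_S$, so we obtain a map $R^2\phi_!\Q\to\Q_S$. For $s$ and $T$ as above, the class of $T$ is a local section of $R^2\phi_!\Q$, and it maps to the degree of $T$ over $S$, which is positive. The image of our map is therefore the extension by zero of $\Q_{S\setminus\Sigma}$.

Its kernel $\sK$ is supported on $\bigcup C_i$. On a dense open subset of $C_i$, the sheaf $R^2\phi_!\Q$ is the permutation local system on the components of the fibres. The monodromy is transitive, because $E_i$ is irreducible. Hence $\sK$ has no coinvariants there, and $H^2_c(S,\sK)=0$. It follows that $H^1_c(S\setminus\Sigma)=0$. But $H^0_c(S)=0$, so $H^0(\Sigma)$ injects into $H^1_c(S\setminus\Sigma)$. Thus $\Sigma$ is empty.
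\end{proof}

Theorem~\ref{thm:cyl} now follows from Theorem~\ref{thm:crit}(b). \qed

\section{Modifying the target}\label{sec:mod}
Case (a) of the criterion does not allow a divisor of $X$ to be contracted to a point. We now show how to achieve this without spoiling the singularities of the target.

\subsection{Charts}
\begin{prop}\label{prop:mod}
Let $Y$ be a normal affine threefold, and let $\theta\in\sO(Y)$ have as zero set a prime divisor $H$ such that $(Y,H)$ is plt near $H$. Let $v$ be a divisorial valuation with $v\ge0$ on $\sO(Y)$ and $v(\theta)>0$. Then there is a normal affine threefold $Y'$, with $\sO(Y)\subset\sO(Y')\subset\sO(Y)[1/\theta]$, such that
\begin{enumerate}
\item $v\ge0$ on $\sO(Y')$, and the centre of $v$ on $Y'$ is not a closed point;
\item the reduced zero set $H'$ of $\theta$ on $Y'$ is normal, and $Y'$ has rational singularities along $H'$.
\end{enumerate}
\end{prop}

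In the proof we keep track of singularities by means of finite covers.

\begin{defin}
Let $c$ be a closed point of a threefold $Y$ at which the function $\theta$ vanishes. A \emph{chart} at $c$ is a triple $(R,G,\tau)$. Here $R$ is a complete normal local domain, and $G$ is a finite group acting on $R$ with $R^G=\hat\sO_{Y,c}$. The element $\tau\in R$ is an eigenvector for $G$, such that $\theta$ is a unit times a power of $\tau$, and such that $R/\tau$ is regular or a Du Val singularity. We write $\mu$ for the Milnor number of $R/\tau$, which is zero in the regular case. We call $Y$ \emph{good} if it has a chart at every closed point of $\{\theta=0\}$.
\end{defin}

A good threefold satisfies condition (2) of the proposition. Indeed, $R$ has rational singularities because $R/\tau$ does, and so $R^G$ has rational singularities. The complete local ring of the reduced zero set of $\theta$ is $(R/\tau)^G$, which is normal.

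The threefold $Y$ of the proposition is good. Both $H$ and $K_Y$ are $\Q$-Cartier at $c\in H$. Let $R$ be the abelian cover of $\hat\sO_{Y,c}$, \'etale in codimension one, attached to the finite subgroup that they generate in the local class group. The preimage of $H$ is a reduced Cartier divisor $\{\tau=0\}$, where $\tau$ may be chosen to be an eigenvector. The pair upstairs is plt, so $R/\tau$ is normal, klt and Gorenstein \cite[5.20, 5.50, 5.51]{KM}. It is thus regular or Du Val.

Finally, given a chart and $e\ge1$, we may replace $\tau$ by an $e$th root $\sigma$. We replace $R$ by $R[\sigma]/(\sigma^e-\tau)$, and $G$ by its evident extension by the $e$th roots of unity. This does not change $R/\tau$.

\subsection{A normal form}
\begin{lem}\label{lem:nf}
Let $(R,G,\tau)$ be a chart with $\mu>0$. There is a presentation
\[
R=\C[[x_1,x_2,x_3,\tau]]\Big/\Big(g_0+\sum_{i\ge1}\tau^ih_i\Big)
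\]
with the following properties. The $x_k$ have positive integer weights $w_k$, and $G$ acts linearly on their span, preserving the weights. The polynomial $g_0(x)$ is homogeneous, say of weight $d$. The $h_i$ lie in a graded complement $M$ to the Jacobian ideal of $g_0$ in $\C[x_1,x_2,x_3]$. All weights occurring in $M$ are less than $d$.
\end{lem}

\begin{proof}
The ring $R/\tau$ is the ring of invariants of a finite subgroup of $SL_2$ in $\C[[a,b]]$. The action of $G$ lifts to an action of a finite group on $\C[[a,b]]$, which we may linearize. So $R/\tau$ is the completion of a graded ring $\C[x_1,x_2,x_3]/(g_0)$ on which $G$ acts by graded automorphisms, and we may take the span of the $x_k$ to be $G$-stable. Choose $M$ graded and $G$-stable. Its weights are at most $3d-2\sum w_k$, which is less than $d$ since $\sum w_k>d$ for a Du Val singularity.

Lift the $x_k$ equivariantly to $R$. Then $R$ is defined by one equation $g\equiv g_0\pmod\tau$, which we may take to be an eigenvector. Write the coefficient of $\tau^i$ in $g$ as $h_i+\sum_k\xi_k\,\partial g_0/\partial x_k$ with $h_i\in M$. The substitution $x_k\mapsto x_k-\tau^i\xi_k$ removes the second term, and by averaging we may choose the $\xi_k$ so that it is equivariant. We do this for $i=1,2,\dots$ in turn; the process converges $\tau$-adically.
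\end{proof}

The surfaces $\{g_0+h=0\}\subset\A^3$, for $h\in M$, are the fibres of the miniversal deformation of a Du Val singularity. We recall that for $h\neq0$ their singular points are Du Val, of Milnor number less than $\mu$ \cite{Slodowy}. For $h=0$ the only singular point is the origin.

\subsection{Proof of Proposition~\ref{prop:mod}}
Suppose that $Y$ is good and that the centre of $v$ is a closed point $c$, with chart $(R,G,\tau)$. A divisorial valuation centred at $c$ extends to the completion, and then to $R$; denote an extension again by $v$. We define a $G$-stable $R$-algebra $Q\subset R[1/\tau]$ on which $v\ge0$.

Suppose first that $\mu>0$. Use the presentation of Lemma~\ref{lem:nf}, and normalize $v$ so that $v(\tau)=1$. Let $s>0$ be the minimum of the three numbers $v(x_k)/w_k$ and of the numbers $i/(d-p)$, for all $(i,p)$ such that $h_i$ has a non-zero component of weight $p$. The minimum exists and is rational. After extracting a root of $\tau$ and renormalizing $v$, we may assume that $s$ is an integer. Put
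\[
x_k'=x_k/\tau^{sw_k},\qquad Q=R[x_1',x_2',x_3'].
\]
Dividing the equation of $R$ by $\tau^{sd}$, we find
\[
Q/\tau=\C[x_1',x_2',x_3']/(g_0+h),
\]
where $h\in M$ is the sum of the components for which $i=s(d-p)$. If $h=0$, then some $x_k'$ has value zero, so $v$ is not centred at the origin. Thus $Q/\tau$ has at worst Du Val singularities, and if the centre of $v$ is a closed point, its Milnor number is less than $\mu$.

Suppose next that $\mu=0$. Write $R=\C[[x_1,x_2,\tau]]$, with $G$ acting linearly on the span of $x_1,x_2$. After extracting a root of $\tau$, we may assume by Abhyankar's lemma that $v$ has value group $\Z$ and $v(\tau)=1$. Put $Q=R[x_1/\tau,x_2/\tau]$, so that $Q/\tau$ is a polynomial ring. The log discrepancy of $v$ for the log canonical pair $(\Spec Q,\{\tau=0\})$ is two less than for $(\Spec R,\{\tau=0\})$.

In both cases we algebraize $Q^G$ as follows. Let $\fm\subset\sO(Y)$ be the ideal of $c$. The maximal ideal of $R$ is contained in $\tau Q$, so $\fm^n/\theta\subset Q^G$ for some $n$. The $\hat\sO_{Y,c}$-algebra $Q^G\subset\hat\sO_{Y,c}[1/\theta]$ has finitely many generators $a_i/\theta^k$. Choose $a_i'\in\sO(Y)$ congruent to $a_i$ modulo $\fm^{nk}$, and define $Y_1$ by
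\[
\sO(Y_1)=\sO(Y)[\fm^n/\theta,\ a_i'/\theta^k].
\]
By flatness of completion, $\sO(Y_1)\otimes_{\sO(Y)}\hat\sO_{Y,c}=Q^G$, and the zero set of $\theta$ on $Y_1$ lies over $c$. The completions of $Q$ at the closed points of $\{\tau=0\}$, with their stabilizers in $G$, are therefore charts at all closed points of this zero set. So $Y_1$ is normal and good, and $v\ge0$ on $\sO(Y_1)$.

We repeat this step, using the new chart, as long as the centre of $v$ is a closed point. The Milnor number decreases until it reaches zero. From then on, no further root has to be extracted after the first step, and a non-negative log discrepancy decreases by two each time. So the process stops, and its last term is the required $Y'$. \qed

\section{Threefolds of negative Kodaira dimension}
We can now prove the theorem announced in the introduction.

\subsection{The main theorem}
\begin{thm}\label{thm:main}
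A smooth $\Q$-acyclic complex threefold $X$ with $\kb(X)=-\infty$ is affine.
\end{thm}

The proof occupies the rest of this section. Choose a Mori model $\rho:(W,\Delta)\to B$ of $X$ with $\dim B$ as large as possible. Put $W^0=W\setminus\Delta$, and let $X^0$ be the largest open subset of $X$ on which the birational map to $W^0$ is an open immersion. Then $W^0\setminus X^0$ has codimension at least two in $W^0$. Let $E_1,\dots,E_l$ be the prime divisors of $X$ which do not meet $X^0$. We have $\sO(W^0)=\sO(X\setminus\bigcup E_j)$, so by Lemma~\ref{lem:basic} the orders of vanishing along the $E_j$ give an isomorphism
\begin{equation}\label{eqn:units}
(\sO(W^0)^\times/\C^\times)\otimes\Q\cong\Q^l .
\end{equation}
The same lemma shows that the components of $\Delta$ span $\Cl(W)\otimes\Q$. As $W$ has rational singularities, $H^1(W,\sO)=0$, so numerical and $\Q$-linear equivalence agree on $W$.

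We will use that a dominant morphism whose general fibres are disjoint unions of affine lines gives a cylinder in its source. This follows from the Stein factorization of a compactification, since forms of $\A^1$ are trivial in characteristic zero.

\subsection{The base is a surface}
A general fibre of $\rho$ is a $\P^1$ in the smooth locus of $W$ which misses $W^0\setminus X^0$. As $K_W+\Delta$ has negative degree on it, it meets $\Delta$ in at most one point. It does meet $\Delta$, since $X$ contains no complete curve. So $X^0$ contains a cylinder, and Theorem~\ref{thm:cyl} applies.

\subsection{The base is a point}
Here $W$ has Picard number one and $\Delta\neq0$, so $W^0$ is affine. If $l=0$, then $\sO(X)=\sO(W^0)$, and $X$ is affine by Corollary~\ref{cor:fg}(2).

Suppose that $l>0$, and take $f\in\sO(X)$ with divisor a positive multiple of $E_1$. Then $f$ is a non-constant unit on $W^0$. Its zeros and poles on $W$ meet along double curves of $\Delta$. After removing finitely many points from $W$, we may assume that along these curves the pair is snc with two branches. Blowing up double curves repeatedly, we obtain a variety $W'$ on which $f$ is a morphism to $\P^1$. If $\Delta'$ is the reduced preimage of $\Delta$, then $K_{W'}+\Delta'$ is the pull-back of $K_W+\Delta$.

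Let $F$ be a general fibre of $f$ on $W'$. Outside a finite subset of $F$, the variety $W'$ is smooth, $(F,\Delta'|_F)$ is snc, and $F\setminus\Delta'$ coincides with $F\cap X^0$. A general hyperplane section of $W$ avoids the image of this finite set, as well as the points we removed. Such sections cut out complete curves $C$ which sweep out a dense subset of $F$, and
\[
(K_F+\Delta'|_F)\cdot C=(K_W+\Delta)\cdot C<0 .
\]
A logarithmic pluricanonical form on $F\cap X^0$ must vanish along all these curves, so it is zero. Hence the general fibre of $f$ on $X$ has $\kb=-\infty$. By \S\ref{sec:mmp}, this contradicts the maximality of $\dim B$.

\subsection{The base is a curve}
Now $B\cong\P^1$, because $H^1(\bar X)=0$. All fibres of $\rho$ are irreducible, and $\Cl(W)\otimes\Q$ has dimension two. In particular some component of $\Delta$ dominates $B$.

Suppose first that two components $\Delta_1,\Delta_2$ dominate $B$. There is a rational function $f$ whose divisor is $b_1\Delta_1-b_2\Delta_2$ plus a combination of fibres, with $b_1,b_2>0$. On a general fibre of $\rho$, the points of indeterminacy of $f$ are snc double points of the boundary. We resolve them by blowing up double points, as above. A component $C$ of a general fibre of the resolved function has $C^2=0$, and has negative degree for the log canonical class. So $C$ is a $\P^1$ meeting the boundary at most once, and its complement to the boundary lies in $X^0$. Thus the general fibres of $(\rho,f)$ on $X^0$ are disjoint unions of affine lines, and Theorem~\ref{thm:cyl} applies.

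From now on, exactly one component $\Delta_0$ of $\Delta$ dominates $B$. It is $\rho$-ample. The other components are the reduced fibres $W_0,\dots,W_k$ over points $a_0,\dots,a_k\in B$, and there is at least one of them.

\begin{lem}\label{lem:t}
We have $k=l$. After renumbering, there is a coordinate $t$ on $B$, with pole at $a_0$, which is regular on $X$ and such that $\{t=a_j\}=E_j$ in $X$ for $1\le j\le l$.
\end{lem}

\begin{proof}
A unit on $W^0$ has order zero along $\Delta_0$, as one sees on a general fibre of $\rho$. So it comes from a unit on $B\setminus\{a_0,\dots,a_k\}$. By \eqref{eqn:units}, $k=l$, and the valuations $\ord_{E_j}$ are linearly independent on these units. Each of them therefore restricts on $\C(B)$ to a positive multiple of some $\ord_{a_i}$, and different $j$ give different $i$. Call the one remaining point $a_0$, and take $t$ with its pole there. The functions $t-a_j$, for $j\ge1$, are units on $X^0$, and the lemma follows.
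\end{proof}

Let $W^1=\rho^{-1}(B\setminus\{a_0\})$. Choose $m>0$ such that $m\Delta_0$ is Cartier and $\rho$-very ample. Let $z_0=1,z_1,\dots,z_n$ be rational functions which generate the $\C[t]$-module $H^0(W^1,\sO(m\Delta_0))$. They are regular on $W^0$. Put $q=\prod_{j=1}^l(t-a_j)^s$, with $s\ge1$ so large that all $qz_i$ are regular on $X$. Let $Y$ be the normalization of
\[
\Spec\C[t,qz_1,\dots,qz_n].
\]
We have a birational morphism $X\to Y$, and the open subset $\{q\neq0\}$ of $Y$ is $W^0$. Let $H_j\subset Y$ be the reduced fibre over $a_j$. It is not empty, since it receives $E_j$.

\begin{lem}\label{lem:plt}
Each $H_j$ is irreducible, and $(Y,\sum H_j)$ is plt.
\end{lem}

\begin{proof}
The curve $\Gamma_j=\Delta_0\cap W_j$ supports an ample divisor on $W_j$, so it is connected. Only two components of $\Delta$ meet it, so it contains no zero-dimensional log canonical centre. By \S\ref{sec:mmp} it is therefore irreducible, and $(W,\Delta)$ is snc at its generic point. Let $u_j$ be the divisorial valuation which is monomial at this generic point and satisfies $u_j(m\Delta_0)=u_j(q)$.

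Let $u$ be a divisorial valuation with $u(t)\ge0$. Then $\min_iu(z_i)=-u(m\Delta_0)$. So $u$ has a centre on $Y$ if and only if
\begin{equation}\label{eqn:centre}
u(m\Delta_0)\le u(q).
\end{equation}

Suppose that $u$ is the valuation of a component of $H_j$. The residues of the $qz_i$ generate a field of transcendence degree two. In particular one of them, say that of $qz_1$, is non-zero. So equality holds in \eqref{eqn:centre}, and the centre of $u$ on $W$ lies in $\Gamma_j$. The residues of the $z_i/z_1$ belong to the function field of this centre. Hence the centre is $\Gamma_j$, and the residue of $qz_1$ is transcendental over $\C(\Gamma_j)$. At the generic point of $\Gamma_j$, the function $qz_1$ is a unit times a quotient of powers of the equations of $W_j$ and $\Delta_0$. It follows that $u=u_j$. This proves that $H_j$ is irreducible.

There is a rational number $a>0$ such that $K_W+\Delta+a\Delta_0$ is $\Q$-linearly trivial on $W^1$. For $r$ sufficiently divisible, choose a rational $r$-fold pluricanonical form $\omega$ with divisor $-r(\Delta+a\Delta_0)$ on $W^1$, and put $\omega'=q^{ra/m}\omega$. Write $A_{W,\Delta}\ge0$ for the log discrepancy function of $(W,\Delta)$. For $u$ as above, normalized to have value group $\Z$, we have
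\begin{equation}\label{eqn:disc}
1+\frac1r\ord_u(\omega')=A_{W,\Delta}(u)+\frac am\bigl(u(q)-u(m\Delta_0)\bigr).
\end{equation}
This number is $1$ for the prime divisors of $W^0$, and $0$ for the $u_j$. Hence $\omega'$ has divisor $-r\sum H_j$ on $Y$, and \eqref{eqn:disc} is the log discrepancy of $u$ for $(Y,\sum H_j)$.

By \eqref{eqn:centre} it is non-negative. If it vanishes, then $A_{W,\Delta}(u)=0$ and $u(m\Delta_0)=u(q)$. The common value is positive, because $W^0$ is klt. So $u$ is a log canonical place of $(W,\Delta)$ with centre some $\Gamma_j$. Such a place is monomial, and thus $u=u_j$. This proves that the pair is plt.
\end{proof}

Apply Proposition~\ref{prop:mod} for $j=1,\dots,l$ in turn, with $\theta=t-a_j$ and $v=\ord_{E_j}$. Each step changes only the fibre over $a_j$. We obtain a normal affine threefold $Y'$ with rational singularities, which contains $W^0$ as the complement of $l$ disjoint normal reduced fibres.

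The elements of $\sO(Y')$ are regular on $X\setminus\bigcup E_j$ and along each $E_j$, so we have a birational morphism $\phi:X\to Y'$. No $E_j$ is contracted to a point, and the other divisors of $X$ are not contracted at all. So the fibres of $\phi$ have dimension at most one. Every prime divisor of $W^0$ comes from $X$, so the prime divisors of $Y'$ which do not come from $X$ are connected components of the $l$ normal fibres. Theorem~\ref{thm:crit}(a) now shows that $X$ is affine. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{$\A^1$-contractible threefolds}\label{sec:A1}
Let $k$ be a field of characteristic zero. A smooth $k$-variety is \emph{$\A^1$-contractible} if its structure morphism is an $\A^1$-weak equivalence \cite{MV}.

\subsection{Affineness}
\begin{thm}\label{thm:A1}
Every smooth $\A^1$-contractible threefold over $k$ is affine.
\end{thm}

\begin{proof}
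Let $X$ be such a threefold. Extension of the base field preserves $\A^1$-contractibility and does not affect affineness, so we may assume that $k$ is algebraically closed. \'Etale cohomology with finite coefficients inverts $\A^1$-weak equivalences. Hence $X$ has the $\ell$-adic cohomology of a point.

We also have $\kb(X)=-\infty$. This is known from the work of Choudhury and Roy \cite{CR}; here is a short argument. For $Z$ smooth and $m>0$, let $\sF_m(Z)$ be the space of sections of $\Omega^3(\log)^{\otimes m}$ on an snc compactification of $Z$. This is independent of the compactification and contravariant in $Z$ \cite{Iitaka}. A section of $(\Omega^3_Z)^{\otimes m}$ is logarithmic as soon as its restriction to a dense open subset is, so $\sF_m$ is a Nisnevich sheaf. It is $\A^1$-invariant, since $\Omega^1_{\P^1}(\log\infty)$ has negative degree. An $\A^1$-invariant sheaf of sets is $\A^1$-local, and so $\sF_m(X)=\sF_m(\Spec k)=0$.

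Descend $X$ to a countable algebraically closed subfield of $k$, and embed that field in $\C$. Neither $\ell$-adic cohomology nor $\kb$ changes under these extensions. The resulting complex threefold is thus affine by Theorem~\ref{thm:main}, and so is $X$.
\end{proof}

\subsection{Vector bundles and unipotent quotients}
\begin{cor}
(1) Every vector bundle on a smooth $\A^1$-contractible threefold over $k$ is trivial.

(2) Let $G$ be a unipotent group over $k$, and let $Z\to X$ be a $G$-torsor over a three-dimensional $k$-variety $X$. If $Z$ is smooth and $\A^1$-contractible, then $X$ is affine and $Z\cong X\times G$.
\end{cor}

\begin{proof}
For a smooth affine $k$-variety $X$, the isomorphism classes of vector bundles of rank $r$ are in bijection with the $\A^1$-homotopy classes of maps from $X$ to $BGL_r$ \cite{Morel,AHW}. So (1) follows from Theorem~\ref{thm:A1}. In (2), $X$ is smooth and $Z\to X$ is Zariski locally trivial with fibre an affine space. Hence $X$ is $\A^1$-contractible, and therefore affine. A torsor under a unipotent group over an affine $k$-scheme is trivial.
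\end{proof}

\begin{rems}
(1) By \cite{Winkelmann,AD1,AD2}, the theorem and both parts of the corollary fail in dimension four.

(2) The complement of a line in $\A^3$ has $\kb=-\infty$, and its only reduced cohomology is in degree three. So the vanishing of $H^3$ cannot be omitted from Theorem~\ref{thm:main}, although affine threefolds may well have $H^3\neq0$.

(3) Sections 1--4 make no use of the Kodaira dimension of $X$. If a non-affine smooth $\Q$-acyclic threefold exists, then it is quasi-affine, it has $\kb\ge0$, and its ring of regular functions is not finitely generated.
\end{rems}

\end{document}
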